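# Sawyer-type inequalities for commutators with an arbitrary weight, and their optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berra, Carena and Pradolini proved a mixed weak-type $L(\log L)^m$ inequality for the commutators $T_b^m$ when $u\in A_1$ and $v\in A_\infty(u)$. We prove it for every $v\in A_\infty$ and an arbitrary weight $u$, with an Orlicz maximal function $M_\varphi u$ on the right. We determine exactly which Young functions $\varphi$ work for all $v\in A_\infty$. It follows that the original inequality holds for all $u\in A_1$ and $v\in A_\infty$, with sharp growth $[u]_{A_1}^{m+2}$. For $m\ge1$ we show that $v\in A_\infty$ is also necessary. We also settle a conjecture of Ombrosi, Pérez and Recchi and a conjecture of Li, Ombrosi and Pérez.

## 1. Introduction

Let $T$ be a Calderón–Zygmund operator on $\mathbb R^n$; a Dini-continuous kernel suffices. For $b\in\mathrm{BMO}$, with norm $\|b\|$, put $T_b^0=T$ and $T_b^m=[b,T_b^{m-1}]$. Let $M$ be the Hardy–Littlewood maximal operator over cubes, and let $\Phi_\alpha(t)=t(1+\log^+t)^\alpha$. We study the inequality

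$$
uv\big(\{x:|T_b^m(fv)(x)|>t\,v(x)\}\big)\le K\int_{\mathbb R^n}\Phi_m\Big(\frac{\|b\|^m|f|}{t}\Big)\,U\,v\,dx. \tag{1}
$$

It is understood for all $t>0$ and all $f$ such that $fv$ is bounded with compact support. By truncation and Fatou's lemma, it then holds whenever $fv\in L^r$ for some $1<r<\infty$.

A Young function is a convex increasing bijection $\varphi$ of $[0,\infty)$. We write

$$
\|u\|_{\varphi,Q,w}=\inf\Big\{\lambda>0:\frac1{w(Q)}\int_Q\varphi(u/\lambda)\,w\le1\Big\},\qquad M_{\varphi,w}u(x)=\sup_{Q\ni x}\|u\|_{\varphi,Q,w},
$$

and omit $w$ when $w=1$. We use the constant $[w]_{A_\infty}=\sup_Q w(Q)^{-1}\int_QM(w1_Q)$.

### Previous results

**The case $m=0$.** After work of Sawyer [S] and of Cruz-Uribe, Martell and Pérez [CMP], Li, Ombrosi and Pérez [LOP] proved (1) for $T$ and for $M$ when $U=u\in A_1$ and $v\in A_\infty$.

**Commutators, related weights.** Berra, Carena and Pradolini [BCP] proved (1) for all $m$ when $U=u\in A_1$ and $v\in A_\infty(u)$. Quantitative versions are in [CaR]. This hypothesis forces $uv\in A_\infty$, so it excludes, for example, $u=v=|x|^{-n/2}$.

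**Commutators, unrelated weights.** For $U=u\in A_1$ and $v\in A_\infty$, the best result I know is that of Ombrosi and Rivera-Ríos [OR, Corollary 1 of the arXiv version]. It gives (1) for $m=1$ with $\Phi_1$ replaced by the larger function $\Phi_{1+1/\varepsilon}$, where $\varepsilon$ is small and depends on the weights.

**Arbitrary $u$.** For $v=1$, Pérez and Pradolini [PP] proved (1) with $U=M_{\Phi_{m+\varepsilon}}u$. Ayala, Berra and Pradolini [ABP1, ABP2], improving [BPR], proved (1) with $U=M_{\Phi_{m+\varepsilon},v^{1-p'}}u$ under the restriction $v\in RH_\infty\cap A_p$. Ombrosi and Pérez [OP] showed that for general $v\in A_\infty$ the choice $U=M^2u$ fails, even for the operator $M$.

### New results

Define

$$
I_m(\varphi)=\int_1^\infty\frac{\varphi^{-1}(t)}{t^2}(1+\log t)^m\,dt .
$$

Since $\Phi_\alpha^{-1}(t)\approx t(1+\log t)^{-\alpha}$ for $t\ge1$, we have $I_m(\Phi_\alpha)<\infty$ if and only if $\alpha>m+1$.

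**Theorem A.** Let $m\ge0$ and let $v\in A_p$ for some $1\le p<\infty$. Let $u\ge0$ be any locally integrable function, and suppose $I_m(\varphi)<\infty$. Then (1) holds with

$$
U=M_\varphi u,\qquad K=C_{n,m,T}\,I_m(\varphi)\,[v]_{A_\infty}^{m+1}\log^{2m+1}(e+[v]_{A_p}).
$$

In particular, one may take $\varphi=\Phi_{m+1+\varepsilon}$ for any $\varepsilon>0$. When $m=0$, the operator $T$ may be replaced by $M$.

**Corollary B.** If $u\in A_1$ and $v\in A_p$ for some $p<\infty$, then (1) holds with

$$
U=u,\qquad K=C_{n,m,T}\,[u]_{A_1}[u]_{A_\infty}^{m+1}\,[v]_{A_\infty}^{m+1}\log^{2m+1}(e+[v]_{A_p}).
$$

This removes the relation between the weights in [BCP] and the logarithmic loss in [OR]. For $m=0$ it improves the constant obtained for $M$ in [LOP, §4].

By the Jones factorization theorem, every $A_\infty$ weight has the form assumed in the next result.

**Theorem C.** Let $m\ge1$, $\varepsilon>0$, and $v=v_1w^{1-p}$ with $v_1,w\in A_1$ and $1<p<\infty$. For every locally integrable $u\ge0$, inequality (1) holds with $U=M_{\Phi_{m+\varepsilon},w}u$ and with $K$ independent of $u$ and $b$.

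The case $v_1=1$ is the commutator theorem of [ABP1, ABP2], so Theorem C removes their $RH_\infty$ hypothesis. The case $w=1$ extends [PP] from $v=1$ to all $v\in A_1$, with the same maximal function.

The next theorem shows that Theorem A and Corollary B are optimal. Let $R$ be the first Riesz transform, which is the Hilbert transform when $n=1$.

**Theorem D.** Take $T=R$.

1. Let $m\ge1$, and let $v$ be any measurable function with $0<v<\infty$. Suppose (1) holds with $U=u$ for all $b\in\mathrm{BMO}$ and all $u\in A_1$, where $K$ is independent of $b$ and stays bounded when $[u]_{A_1}$ does. Then $v\in A_\infty$. If $m\ge2$, it suffices to assume this for $u=1$.
2. For each $m\ge0$ there are fixed $v\in A_2\cap RH_\infty$ and $b\in\mathrm{BMO}$ with the following two properties.
   - If $I_m(\varphi)=\infty$, there is a $u$ for which (1) with $U=M_\varphi u$ fails for every finite $K$.
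   - There are $u\in A_1$, with $[u]_{A_1}$ arbitrarily large, for which (1) with $U=u$ requires $K\ge c[u]_{A_1}^{m+2}$.
3. When $m=0$, both conclusions of part 2 hold for a fixed $v\in A_1$, for $M$ as well as for $R$.
4. For each $m\ge0$ there are $v\in A_1$, with $[v]_{A_1}$ arbitrarily large, for which (1) with $U=u=1$ requires $K\ge c[v]_{A_1}^{m+1}$.

I do not claim that the power of the logarithm in Theorem A is optimal.

Part 3 shows that Theorem C is false for $m=0$. It also disproves the conjecture of Ombrosi, Pérez and Recchi [OPR], restated in [LOP, §4], that $K\le c_n[u]_{A_1}[v]_{A_1}$ for $M$.

Li, Ombrosi and Pérez [LOP, §1] conjectured that if $v$ satisfies

$$
v(\{Mg>tv\})\le \frac{c_v}{t}\,\|g\|_{L^1}\qquad(g\in L^1,\ t>0), \tag{2}
$$

then $M$ satisfies (1), with $m=0$ and $U=u$, for every $u\in A_1$.

**Theorem E.** This conjecture is false in general, but true when $\log v\in\mathrm{BMO}$. More precisely, suppose $\log v\in\mathrm{BMO}$ and (2) holds; $v$ need not be locally integrable. Then $M$ and $T$ satisfy (1) with $m=0$ and $U=M_\varphi u$, for every locally integrable $u\ge0$. One may take $K=CI_0(\varphi)$, where $C$ depends only on $n$, $T$, $c_v$ and $\|\log v\|$.

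**Method.** All upper bounds follow from one elementary estimate, Lemma 1. We sort sparse cubes by the ratio of the averages of $fv$ and $v$, an idea related to the decomposition in [LOP]. Each class satisfies a Carleson packing condition with respect to a density built from $f$. We then use an $L^1$ estimate on a small exceptional subset of each cube. The treatment of overlaps is in the spirit of [DLR], and the lacunary examples are in the spirit of [OP] and [LLOR].

## 2. Standard tools

Write $\langle g\rangle_Q=|Q|^{-1}\int_Qg$ and $b_Q=\langle b\rangle_Q$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n,m,T$. Zeroth powers equal $1$.

**John–Nirenberg inequality** (see [G]). If $\|b\|\le1$, then $\langle e^{c_n|b-b_Q|}\rangle_Q\le2$ for every cube $Q$.

**Sharp reverse Hölder inequality** [HP]. If $w\in A_\infty$ and $r=1+1/(\tau_n[w]_{A_\infty})$, then

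$$
\langle w^r\rangle_Q^{1/r}\le2\langle w\rangle_Q. \tag{3}
$$

Also $1\le[w]_{A_\infty}\le C_n[w]_{A_p}$.

**Coifman–Rochberg theorem** [CoR]. Let $\mu\ne0$ be a locally finite positive measure with $M\mu\not\equiv\infty$. Then, for $0<\theta<1$,

$$
[(M\mu)^\theta]_{A_1}\le \frac{C_n}{1-\theta},\qquad \|\log M\mu\|\le C_n. \tag{4}
$$

**Sparse domination.** A subfamily $\mathcal S$ of a dyadic lattice is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\eta|Q|$. Here $\eta>0$ depends only on $n$. For bounded compactly supported $g$ there are sparse families $\mathcal S^1,\dots,\mathcal S^{3^n}$ such that, almost everywhere,

$$
|T_b^mg|\le C\sum_{i=1}^{3^n}\sum_{j=0}^m\sum_{Q\in\mathcal S^i}\big\langle|b-b_Q|^{m-j}|g|\big\rangle_Q\,|b-b_Q|^j1_Q. \tag{5}
$$

See [La, Le] for $m=0$, [LOR1] for $m=1$, and [IR] and [LOR2, §3] for general $m$. The bound with $m=0$ is classical for $M$. Since $x^jy^{m-j}\le x^m+y^m$ for $x,y\ge0$, only the terms $j=0$ and $j=m$ are needed.

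**Overlap.** For $Q\in\mathcal S$ put $N_Q=\sum_{Q'\in\mathcal S,\,Q'\subset Q}1_{Q'}$. If $\mathcal S$ is sparse, then

$$
|\{x\in Q:N_Q>s\}|\le Ce^{-cs}|Q|\qquad(s\ge0). \tag{6}
$$

Indeed, $\int N_Q\le|Q|/\eta$, so $|\{N_Q>k\}|\le|Q|/2$ for $k=\lceil2/\eta\rceil$. This set is a disjoint union of cubes $Q'\in\mathcal S$ on which $N_Q=k+N_{Q'}$. Iteration gives (6).

## 3. The key estimate

Let $\mathcal S$ be a finite subfamily of a dyadic lattice. Let $u\ge0$ and $0<v<\infty$ be measurable. For each $Q\in\mathcal S$, fix numbers $a_Q,V_Q>0$ and a measurable function $\omega_Q\ge0$ on $Q$. Put

$$
\mathcal A=\sum_{Q\in\mathcal S}a_Q\,\omega_Q1_Q,\qquad 
\mathcal S_l=\{Q\in\mathcal S:e^l<a_Q/V_Q\le e^{l+1}\}\quad(l\in\mathbb Z).
$$

For $Q\in\mathcal S_l$ define the exceptional set

$$
B_Q=\begin{cases}
\{x\in Q:\ v>e^{l/2}V_Q\},& l\ge0,\\[2pt]
\{x\in Q:\ v<e^{l/2}V_Q\ \text{ or }\ \omega_Q>e^{|l|/8}\ \text{ or }\ N_Q>e^{|l|/8}\},& l<0,
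\end{cases}
$$

and the number

$$
d_Q=\langle u\,\omega_Q1_{B_Q}\rangle_Q+e^{-|l|/2}\langle u\rangle_Q .
$$

**Lemma 1.** Suppose functions $G_l\ge0$ satisfy

$$
\sum_{Q\in\mathcal S_l,\ Q\subset P}a_Q|Q|\le\int_PG_l\qquad(l\in\mathbb Z,\ P\in\mathcal S_l). \tag{7}
$$

Then, with $\sup\emptyset=0$,

$$
uv(\{\mathcal A>12v\})\le\sum_{l\in\mathbb Z}\int G_l(x)\sup_{Q\in\mathcal S_l,\ Q\ni x}d_Q\,dx .
$$

*Proof.* Let $\Omega=\bigcup_{l\ge0}\bigcup_{Q\in\mathcal S_l}(Q\setminus B_Q)$. If $l\ge0$ and $Q\in\mathcal S_l$, then $v\le e^{l/2}V_Q\le e^{-l/2}a_Q$ on $Q\setminus B_Q$. Hence

$$
uv(\Omega)\le\sum_{l\ge0}\sum_{Q\in\mathcal S_l}e^{-l/2}a_Q\,u(Q). \tag{8}
$$

Now fix $l<0$ and a point $x$. Consider the cubes $Q\in\mathcal S_l$ with $x\in Q\setminus B_Q$. They are nested, and the largest satisfies $N_Q(x)\le e^{|l|/8}$. So there are at most $e^{|l|/8}$ of them. Each satisfies

$$
a_Q\,\omega_Q(x)\le e^{l+1}V_Q\,e^{|l|/8}\le e^{1-3|l|/8}\,v(x).
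$$

Therefore

$$
\sum_{l<0}\sum_{Q\in\mathcal S_l}a_Q\,\omega_Q1_{Q\setminus B_Q}\le e\sum_{k\ge1}e^{-k/4}\,v\le 4e\,v<11v .
$$

It follows that $v<\sum_Qa_Q\omega_Q1_{B_Q}$ on $\{\mathcal A>12v\}\setminus\Omega$. Integrating this against $u$ and adding (8), we get

$$
uv(\{\mathcal A>12v\})\le\sum_l\sum_{Q\in\mathcal S_l}a_Q|Q|\,d_Q .
$$

Finally, fix $l$ and let $D_l(x)$ be the supremum in the statement. For $\lambda>0$, apply (7) to the maximal cubes of $\{Q\in\mathcal S_l:d_Q>\lambda\}$. This gives

$$
\sum_{Q\in\mathcal S_l,\ d_Q>\lambda}a_Q|Q|\le\int_{\{D_l>\lambda\}}G_l .
$$

Integrate in $\lambda$ and sum in $l$. ∎

From now on $\mathcal S$ is sparse, $u$ is locally integrable, $\|b\|\le1$, and $\omega_Q=|b-b_Q|^j$ with $j\in\{0,m\}$.

**Lemma 2.** Suppose that for some $\beta\ge1$,

$$
|\{x\in Q:|\log(v/V_Q)|>\beta s\}|\le Ce^{-cs}|Q|\qquad(Q\in\mathcal S,\ s\ge0). \tag{9}
$$

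If $I_m(\varphi)<\infty$, there are numbers $\theta_l$ such that $d_Q\le\theta_l\|u\|_{\varphi,Q}$ for $Q\in\mathcal S_l$, and

$$
\sum_{l\in\mathbb Z}(1+|l|)^{m-j}\theta_l\le C\beta^{m-j+1}I_m(\varphi).
$$

*Proof.* Put $\gamma(s)=e^{-s}\varphi^{-1}(e^s)$. Then

$$
I_m(\varphi)=\int_0^\infty(1+s)^m\gamma(s)\,ds .
$$

Since $\varphi^{-1}$ is concave and vanishes at $0$, the function $\delta\mapsto\delta\varphi^{-1}(1/\delta)$ is nondecreasing, and $\gamma$ is nonincreasing. Also $\gamma(s)\ge e^{-s}\gamma(0)$, so $\gamma(0)\le I_m(\varphi)$.

If $E\subset Q$ and $|E|=\delta|Q|>0$, Jensen's inequality on $E$ gives

$$
\frac{u(E)}{|Q|}\le\delta\,\varphi^{-1}(1/\delta)\,\|u\|_{\varphi,Q}. \tag{10}
$$

In particular, $\langle u\rangle_Q\le\gamma(0)\|u\|_{\varphi,Q}$.

On $Q$ define

$$
Z_Q=\max\{\beta^{-1}|\log(v/V_Q)|,\ |b-b_Q|,\ N_Q\}\ge1 .
$$

By (6), (9) and John–Nirenberg,

$$
|\{Z_Q>s\}|\le Ce^{-cs}|Q|. \tag{11}
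$$

Thus (10) gives $u(\{Z_Q>s\})\le C\gamma(cs)\,|Q|\,\|u\|_{\varphi,Q}$. Integrating the distribution function, we obtain

$$
\langle uZ_Q^j1_{\{Z_Q>s\}}\rangle_Q\le C\,\Gamma_j(s)\,\|u\|_{\varphi,Q}, \tag{12}
$$

where

$$
\Gamma_0(s)=\gamma(cs),\qquad 
\Gamma_j(s)=j\int_0^\infty\sigma^{j-1}\gamma\big(c\max\{s,\sigma\}\big)\,d\sigma\quad(j\ge1).
$$

Each $\Gamma_j$ is nonincreasing. Splitting the last integral at $\sigma=s$ and using Fubini's theorem gives

$$
\Gamma_j(0)+\int_0^\infty(1+s)^{m-j}\Gamma_j(s)\,ds\le CI_m(\varphi).
$$

Let $\kappa=8(m+1)\beta$. Since $e^x\ge x$, the definition of $B_Q$ shows that

$$
B_Q\subset\{Z_Q>|l|/\kappa\}\qquad(Q\in\mathcal S_l). \tag{13}
$$

We may therefore take $\theta_l=C\Gamma_j(|l|/\kappa)+e^{-|l|/2}\gamma(0)$. By monotonicity,

$$
\sum_l(1+|l|)^{m-j}\Gamma_j(|l|/\kappa)\le\Gamma_j(0)+2\int_0^\infty(2+\lambda)^{m-j}\Gamma_j(\lambda/\kappa)\,d\lambda\le C\kappa^{m-j+1}I_m(\varphi).
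$$

The terms $e^{-|l|/2}\gamma(0)$ contribute at most $CI_m(\varphi)$. ∎

## 4. Proofs of Theorem A, Corollary B and Theorem C

Normalize $\|b\|=1$. We use (5), rescale $f$, and use $\Phi_m(Cs)\le C'\Phi_m(s)$. It then suffices to bound $uv(\{\mathcal A>12v\})$ by the appropriate multiple of $\int\Phi_m(f)Uv$, where $f\ge0$ and

$$
a_Q=\langle|b-b_Q|^{m-j}fv\rangle_Q,\qquad \omega_Q=|b-b_Q|^j,\qquad j\in\{0,m\}.
$$

By monotone convergence we may assume that $\mathcal S$ is finite. We discard the cubes with $a_Q=0$. Every $a_Q$ is finite because $fv$ is bounded.

Let $v\in A_p$, and set

$$
V_Q=\langle v\rangle_Q,\qquad W=[v]_{A_\infty},\qquad\beta=\log(e+[v]_{A_p}).
$$

We first check (9). Let $F=\log v-\langle\log v\rangle_Q$. Jensen's inequality gives $1\le\langle e^F\rangle_Q\le[v]_{A_p}$. Hence $|\log V_Q-\langle\log v\rangle_Q|\le\beta$, and

$$
\langle|F|\rangle_Q=2\langle F^+\rangle_Q\le2\log\big(1+\langle e^F\rangle_Q\big)\le2\beta .
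$$

Thus $\|\log v\|\le2\beta$, and (9) follows from John–Nirenberg.

**Lemma 3.** Write $l_-=\max\{-l,0\}$. Condition (7) holds with

$$
G_l=\begin{cases}
CW\,fv\,1_{\{f>e^l/2\}},& j=m,\\[2pt]
CW^{m+1}\beta^m(1+l_-)^m\,\Phi_m(f)\,v,& j=0<m.
\end{cases}
$$

*Proof.* Fix $P\in\mathcal S_l$. Sparseness gives

$$
\sum_{Q\in\mathcal S,\,Q\subset P}v(Q)\le\eta^{-1}\int_PM(v1_P)\le\eta^{-1}Wv(P).
$$

Since $e^lv(P)<a_P|P|$, it follows that

$$
\sum_{Q\in\mathcal S_l,\,Q\subset P}a_Q|Q|\le e^{l+1}\eta^{-1}Wv(P)\le CW\,a_P|P|. \tag{14}
$$

*Case $j=m$.* Here $a_P|P|=\int_Pfv$. The set $\{f\le e^l/2\}$ contributes at most $e^lv(P)/2\le a_P|P|/2$ to this integral. So $a_P|P|\le2\int_Pfv1_{\{f>e^l/2\}}$, and (14) gives the claim.

*Case $j=0<m$.* Let $r$ be the exponent in (3) for $v$. Put $\rho=r'/c_n\le CW$ and $s(x)=|b(x)-b_P|/\rho$. Hölder's inequality, John–Nirenberg and (3) give $\int_Pe^sv\le4v(P)$.

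For every $\tau>0$,

$$
s^mf\le2^mf\log^m(e+f/\tau)+(2m)^m\tau e^s .
$$

This is clear where $s\le2\log(e+f/\tau)$. Elsewhere $f\le\tau e^{s/2}$, and we use $s^m\le(2m)^me^{s/2}$. Multiplying by $\rho^mv$ and integrating over $P$, we get

$$
a_P|P|\le(2\rho)^m\int_Pf\log^m(e+f/\tau)\,v+4(2m\rho)^m\tau\,v(P).
$$

Choose $\tau=e^l/(8(2m\rho)^m)$. The last term is then $e^lv(P)/2\le a_P|P|/2$, and can be absorbed. Moreover,

$$
\log(e+f/\tau)\le\log(e+f)+\log^+(1/\tau)\le C\beta(1+l_-)(1+\log^+f).
$$

Together with (14), this proves the claim. ∎

**Proof of Theorem A.** In both cases of Lemma 3,

$$
G_l\le CW^{m+1}\beta^m(1+|l|)^{m-j}\Phi_m(f)v .
$$

Lemmas 1 and 2 now give

$$
uv(\{\mathcal A>12v\})\le\sum_l\theta_l\int G_l\,M_\varphi u\le CW^{m+1}\beta^{2m+1}I_m(\varphi)\int\Phi_m(f)\,M_\varphi u\;v .\qquad∎
$$

**Proof of Corollary B.** Take $\varphi(t)=t^r$ with $r=1+1/(\tau_n[u]_{A_\infty})$. By (3), $M_\varphi u\le2Mu\le2[u]_{A_1}u$. Also

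$$
I_m(\varphi)=\int_0^\infty(1+s)^me^{-s/r'}ds\le C(r')^{m+1}\le C[u]_{A_\infty}^{m+1}.\qquad∎
$$

**Proof of Theorem C.** Constants may now depend on $v_1,w,p,\varepsilon$. Since $v\in A_p$, both (9) and Lemma 3 apply. Put $X_Q=\|u\|_{\Phi_{m+\varepsilon},Q,w}$.

By (11) and (3), $w(\{Z_Q>s\})\le Ce^{-cs}w(Q)$. Repeat the proof of (12) for the measure $w\,dx$, noting that now $\gamma(s)\approx(1+s)^{-m-\varepsilon}$. We obtain

$$
\frac1{w(Q)}\int_{\{Z_Q>s\}}uZ_Q^j\,w\le C(1+s)^{j-m-\varepsilon}X_Q\qquad(s\ge0). \tag{15}
$$

For $s=0$ the integral is over all of $Q$. Since $w\in A_1$, we also have $\langle F\rangle_Q\le Cw(Q)^{-1}\int_QFw$ for every $F\ge0$. In particular, $\langle u\rangle_Q\le CX_Q$. By (13) and (15),

$$
d_Q\le C(1+l)^{j-m-\varepsilon}X_Q\qquad(Q\in\mathcal S_l,\ l\ge0). \tag{16}
$$

Now let $l<0$. Then

$$
B_Q\subset\{x\in Q:v<e^{l/2}V_Q\}\cup\{Z_Q>e^{|l|/(8m)}\}.
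$$

For almost every $x\in Q$, the $A_1$ conditions give

$$
V_Q\le\langle v_1\rangle_Q\big(\operatorname*{ess\,inf}_Qw\big)^{1-p}\le Cv_1(x)\langle w\rangle_Q^{1-p}=Cv(x)\Big(\frac{w(x)}{\langle w\rangle_Q}\Big)^{p-1}.
$$

On the first of the two sets we therefore have $1\le Ce^{-|l|/(2p-2)}\,w/\langle w\rangle_Q$. Use (15) with $s=0$ on the first set, and with $s=e^{|l|/(8m)}$ on the second. This yields

$$
d_Q\le Ce^{-c|l|}X_Q\qquad(Q\in\mathcal S_l,\ l<0). \tag{17}
$$

Insert (16), (17) and Lemma 3 into Lemma 1. If $j=m$, the factor multiplying $M_{\Phi_{m+\varepsilon},w}u$ in the integrand is at most

$$
Cfv\Big(\sum_{l<0}e^{-c|l|}+\sum_{l\ge0}1_{\{f>e^l/2\}}\Big)\le C\Phi_1(f)v\le C\Phi_m(f)v .
$$

If $j=0$, it is at most

$$
C\Phi_m(f)v\Big(\sum_{l<0}(1+|l|)^me^{-c|l|}+\sum_{l\ge0}(1+l)^{-m-\varepsilon}\Big)\le C\Phi_m(f)v .
$$

Both estimates use $m\ge1$. ∎

## 5. Necessity of $A_\infty$: Theorem D, part 1

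The kernel of $R$ is a positive multiple of $(x_1-y_1)|x-y|^{-n-1}$. Call two cubes *partners* if $Q'=Q\pm2\ell(Q)e_1$. On $Q\times Q'$ the kernel has constant sign and absolute value at least $c/|Q|$. Any cube meeting both $Q$ and $Q'$ has volume at least $|Q|$.

Put $Y_k=\{2^k<v\le2^{k+1}\}$ and $p_k(Q)=|Y_k\cap Q|/|Q|$. Constants in this section may depend on the assumed bounds for $K$.

**Claim.** There is a constant $C_*$ such that, for partners $Q,Q'$ and integers $k\in\mathbb Z$ and $L\ge1$,

$$
v\big(Q'\cap\{v>2^{k+L}\}\big)\ge2^k|Q|\quad\Longrightarrow\quad p_k(Q)\le C_*L^{-2}. \tag{18}
$$

*Proof.* We may assume $p_k(Q)>0$. Choose $E\subset Q'\cap\{v>2^{k+L}\}$ such that $v$ is bounded on $E$ and $v(E)=2^{k-1}|Q|$. Then $|E|\le2^{-L}|Q|$.

Take $f=1_E$ and $b=\log M1_E$. By (4), $\|b\|\le C$. We have $b=0$ almost everywhere on $E$, and $b\le-L\log2$ on $Q$. Hence, on $Q$,

$$
|R_b^m(fv)|=|b|^m\,|R(v1_E)|\ge cL^m2^k .
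$$

So $Y_k\cap Q$ lies in the level set in (1) for $t=c'L^m$. Since $\|b\|^m/t\le C$, we have $\Phi_m(\|b\|^m/t)\le CL^{-m}$. Thus (1) gives

$$
u(Y_k\cap Q)\le CKL^{-m}\,|Q|\,\sup_{Q'}u .
$$

If $m\ge2$, take $u=1$. For general $m\ge1$, take $u=(M1_{Y_k\cap Q})^{1/2}$. Then $[u]_{A_1}\le C$, $u=1$ almost everywhere on $Y_k\cap Q$, and $u\le p_k(Q)^{1/2}$ on $Q'$. We get $p_k(Q)^{1/2}\le CL^{-m}$, which proves the claim. ∎

Let $k(Q)$ be the least integer $k$ with $\sum_{i\le k}p_i(Q)\ge1/2$. Then

$$
|Q\cap\{v>2^{k(Q)}\}|>|Q|/2. \tag{19}
$$

Let $Q,Q'$ be partners. If $k<k(Q')$, then (19) for $Q'$ shows that the hypothesis of (18) holds with $L=k(Q')-k$. Fix an integer $L_0\ge1$ with $C_*\sum_{L\ge L_0}L^{-2}\le1/4$. Then

$$
\sum_{k\le k(Q')-L_0}p_k(Q)\le1/4 .
$$

Hence $k(Q)>k(Q')-L_0$. By symmetry, $|k(Q)-k(Q')|<L_0$.

The numbers $p_k(Q)$ with $k(Q')-L_0<k\le k(Q)$ sum to at least $1/4$, and there are fewer than $2L_0$ of them. So some $k<k(Q')+L_0$ satisfies $p_k(Q)\ge1/(8L_0)$.

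Fix an integer $L_1\ge1$ with $C_*L_1^{-2}<1/(8L_0)$. For this $k$, the contrapositive of (18) gives $v(Q'\cap\{v>2^{k+L_1}\})<2^k|Q'|$. Therefore

$$
\langle v\rangle_{Q'}\le2^{k+L_1}+2^k\le2^{L_0+L_1+1}\,2^{k(Q')}.
$$

The cube $Q'$ is arbitrary. Thus $v$ is locally integrable, and by (19) it exceeds $2^{-L_0-L_1-1}\langle v\rangle_{Q'}$ on more than half of every cube $Q'$. This is a standard characterization of $A_\infty$ [G, Theorem 7.3.3]. ∎

## 6. Examples: Theorem D, parts 2–4

For $k\in\mathbb Z\setminus\{0\}$, let $F_k$ be the open ball with centre $2^ke_1$ and radius $2^k8^{-|k|}$. Let $H=\{x:x_1\le0\}$.

A cube that meets both $F_i$ and $H\cup\bigcup_{k\ne i}F_k$ has side at least $2^i/4$. Summing a geometric series gives the following fact. If each $\mu_i$ is a positive measure on $F_i$ of mass at most $C2^{in}$, then

$$
M\Big(\sum_i\mu_i\Big)\le C\ \text{ on }H,\qquad M\Big(\sum_{i\ne k}\mu_i\Big)\le C\ \text{ on }F_k. \tag{20}
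$$

We use two kinds of test weights. The first is

$$
u_\varphi=\sum_k\varphi^{-1}(8^{|k|n})1_{F_k}.
$$

By (20), $M(\varphi(u_\varphi))\le C$ on $H$. In particular, $u_\varphi$ is locally integrable. By convexity, and with $\gamma$ as in Lemma 2,

$$
M_\varphi u_\varphi\le C\ \text{ on }H,\qquad 2^{-kn}u_\varphi(F_k)=c\,\gamma(|k|n\log8). \tag{21}
$$

For the second, let $\mu$ have a point mass $2^{kn}$ at the centre of each $F_k$. Put $u_\delta=(M\mu)^{1-\delta}$ for $0<\delta\le1/2$. Using (4), (20) and the bound $M\mu(x)\ge c2^{kn}|x-2^ke_1|^{-n}$, we get

$$
[u_\delta]_{A_1}\le C/\delta,\qquad u_\delta\le C\ \text{ on }H,\qquad 2^{-kn}u_\delta(F_k)\ge c\,\delta^{-1}8^{-|k|n\delta}. \tag{22}
$$

**Part 2.** Set

$$
h=1+\sum_{k\ge1}k^{-2m}4^{kn}1_{F_k},\qquad v=(Mh)^{-1/2},\qquad b=-\log v .
$$

By (20), $v\approx1$ on $H$, and $v\approx k^m2^{-kn}$ on $F_k$ for $k\ge1$. By (4), $b\in\mathrm{BMO}$ and $v^{-1}\in A_1$. Hence $v\in A_2\cap RH_\infty$.

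Let $fv=1_{B(-e_1,1)}$. There is a $k_0\ge1$ such that $b(x)-b(y)\ge ck$ whenever $k\ge k_0$, $x\in F_k$ and $y\in B(-e_1,1)$. For such $x$ and $y$ the kernel is at least $c2^{-kn}$. So, for a fixed $t_0>0$,

$$
R_b^m(fv)\ge ck^m2^{-kn}>t_0v\qquad\text{on }F_k,\ k\ge k_0 .
$$

Consequently, (1) implies

$$
\sum_{k\ge k_0}k^m2^{-kn}u(F_k)\le CK\sup_HU. \tag{23}
$$

Take $u=u_\varphi$ and $U=M_\varphi u$. By (21), a finite $K$ forces $\sum_{k\ge1} k^m\gamma(kn\log8)<\infty$. Since $\gamma$ is nonincreasing, this implies $I_m(\varphi)<\infty$.

Next take $U=u=u_\delta$. By (22) and (23),

$$
K\ge c\,\delta^{-1}\sum_{k\ge k_0}k^m8^{-kn\delta}\ge c\,\delta^{-m-2}\ge c\,[u_\delta]_{A_1}^{m+2}.
$$

Comparing the lower bound $c\delta^{-m-2}$ with Corollary B shows that $[u_\delta]_{A_1}\to\infty$ as $\delta\to0$.

**Part 3.** Set

$$
h=1+\sum_{k\le-1}4^{-kn}1_{F_k},\qquad v=(Mh)^{1/2}.
$$

By (4) and (20), $v\in A_1$ and $v\approx2^{-kn}$ on $F_k$ for $k\le-1$.

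Let $fv$ be the indicator of $B(-2^{-N}e_1,2^{-N})\subset H$, normalized to have integral $1$. For $-N\le k\le-1$, both $M(fv)$ and $R(fv)$ are at least $c2^{-kn}$ on $F_k$. They therefore exceed $t_0v$ there, with $t_0$ independent of $N$. Applying (1) with $m=0$ and letting $N\to\infty$ gives

$$
\sum_{k\le-1}2^{-kn}u(F_k)\le CK\sup_HU .
$$

Both conclusions now follow from (21) and (22), as in part 2.

**Part 4.** Let $v=|x|^{n\delta-n}$ with $0<\delta\le1/2$, so that $[v]_{A_1}\approx1/\delta$. Take $b=\log|x|$ and $f=1_{H\cap B(0,1)}$. Let $\Sigma=\{x:|x|<1,\ x_1>|x|/2\}$ and fix $x\in\Sigma$.

The region $|y|<|x|$ contributes to $R_b^m(fv)(x)$ at least

$$
c|x|^{-n}\int_0^{|x|}\log^m(|x|/r)\,r^{n\delta-1}dr=c'\delta^{-m-1}v(x).
$$

For $y\in H$ we have $|x-y|\ge|y|/3$. So the region $|y|\ge|x|$ contributes, in absolute value, at most

$$
C\int_{|x|}^\infty\log^m(r/|x|)\,r^{n\delta-n-1}dr\le Cv(x).
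$$

For small $\delta$, inequality (1) with $t=c\delta^{-m-1}$ therefore gives $v(\Sigma)\le CK\delta^{m+1}v(B(0,1))$. Since $v$ is radial, $v(\Sigma)=c\,v(B(0,1))$. Hence $K\ge c\delta^{-m-1}$. ∎

## 7. Proof of Theorem E

**The positive part.** Reduce to a finite sparse family as in Section 4, with $m=j=0$. Write $g=fv\ge0$, so that $a_Q=\langle g\rangle_Q$. This time take

$$
V_Q=\exp\langle\log v\rangle_Q,\qquad\beta=1+\|\log v\| .
$$

Then (9) holds by John–Nirenberg.

Put $\Lambda=e^{2\beta/\eta}$ and $E_Q'=\{x\in E_Q:\Lambda^{-1}\le v/V_Q\le\Lambda\}$. By Chebyshev's inequality, $|E_Q'|\ge\eta|Q|/2$. If $Q\in\mathcal S_l$ and $Q\subset P$, then on $E'_Q$ we have

$$
M(g1_P)\ge a_Q>e^lV_Q\ge e^lv/\Lambda .
$$

The sets $E_Q'$ are disjoint, so (2) gives

$$
\sum_{Q\in\mathcal S_l,\,Q\subset P}a_Q|Q|\le\frac{2\Lambda e^{l+1}}{\eta}\sum_{Q\in\mathcal S_l,\,Q\subset P}v(E_Q')\le\frac{2e\Lambda^2c_v}{\eta}\int_Pg .
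$$

Thus (7) holds with $G_l=2e\Lambda^2c_v\eta^{-1}g$. Lemmas 1 and 2 give (1) with $U=M_\varphi u$. For $u\in A_1$, choose $\varphi$ as in Corollary B to obtain $U=u$. For $M$, the inequality extends to all $f$ by monotone convergence.

**The counterexample.** On $\mathbb R$, for $k\ge2$, let

$$
J_k=[2^k,\,2^k(1+k^{-2})],\qquad J_k^*=[2^{k-1},2^{k+1}].
$$

Let $v=2^{-k}$ on $J_k$ and $v=1$ elsewhere.

We verify (2). By homogeneity we may take $t=1$. Outside $\bigcup_kJ_k$ the required bound is the usual weak $(1,1)$ inequality.

On $J_k$, split $g=g1_{J_k^*}+g_k$, and note that $Mg_k\le2^{1-k}\|g\|_1$ there. Use the weak $(1,1)$ inequality for the first piece and Chebyshev's inequality for the second:

$$
v(J_k\cap\{Mg>v\})\le C\int_{J_k^*}|g|+2\int_{J_k}Mg_k\le C\int_{J_k^*}|g|+4k^{-2}\|g\|_1 .
$$

The intervals $J_k^*$ have bounded overlap, so summing in $k$ proves (2).

Now let $u=\big(M\sum_kk^21_{J_k}\big)^{1/2}$. Since $k^2|J_k|=2^k$, this function is bounded on $[0,1]$. By (4), $u\in A_1$. Also $u\ge k$ on $J_k$.

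For $g=2\cdot1_{[0,1]}$ we have $Mg(x)\ge2/x>v(x)$ on every $J_k$. Hence

$$
uv(\{Mg>v\})\ge\sum_{k\ge2}k\,2^{-k}|J_k|=\sum_{k\ge2}\frac1k=\infty,
$$

whereas $\int gu<\infty$. ∎

## References

[ABP1] R. Ayala, F. Berra, G. Pradolini, *Revisiting mixed weak inequalities of Fefferman–Stein type for commutators of Calderón–Zygmund operators: an improvement*, arXiv:2511.15488.

[ABP2] R. Ayala, F. Berra, G. Pradolini, *Mixed weak type inequalities for pairs of weights related to the Hardy–Littlewood maximal function, Calderón–Zygmund operators and their commutators*, arXiv:2608.13377.

[BCP] F. Berra, M. Carena, G. Pradolini, *Mixed weak estimates of Sawyer type for commutators of singular integrals and related operators*, arXiv:1704.04953.

[BPR] F. Berra, G. Pradolini, J. Recchi, *Weighted mixed endpoint estimates of Fefferman–Stein type for commutators of singular integral operators*, arXiv:2309.07660.

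[CaR] M. Caldarelli, I. P. Rivera-Ríos, *A sparse approach to mixed weak type inequalities*, arXiv:1812.08023.

[CMP] D. Cruz-Uribe, J. M. Martell, C. Pérez, *Weighted weak-type inequalities and a conjecture of Sawyer*, Int. Math. Res. Not. 2005, no. 30, 1849–1871.

[CoR] R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980).

[DLR] C. Domingo-Salazar, M. Lacey, G. Rey, *Borderline weak-type estimates for singular integrals and square functions*, Bull. Lond. Math. Soc. 48 (2016).

[G] L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.

[HP] T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).

[IR] G. H. Ibañez-Firnkorn, I. P. Rivera-Ríos, *Sparse and weighted estimates for generalized Hörmander operators and commutators*, Monatsh. Math. 191 (2020).

[La] M. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017).

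[Le] A. K. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016).

[LLOR] A. K. Lerner, K. Li, S. Ombrosi, I. P. Rivera-Ríos, *On the sharpness of some quantitative Muckenhoupt–Wheeden inequalities*, arXiv:2310.06718.

[LOP] K. Li, S. Ombrosi, C. Pérez, *Proof of an extension of E. Sawyer's conjecture about weighted mixed weak-type estimates*, arXiv:1703.01530.

[LOR1] A. K. Lerner, S. Ombrosi, I. P. Rivera-Ríos, *On pointwise and weighted estimates for commutators of Calderón–Zygmund operators*, Adv. Math. 319 (2017).

[LOR2] A. K. Lerner, S. Ombrosi, I. P. Rivera-Ríos, *On two weight estimates for iterated commutators*, arXiv:2006.11896.

[OP] S. Ombrosi, C. Pérez, *Mixed weak type estimates: examples and counterexamples related to a problem of E. Sawyer*, arXiv:1607.05964.

[OPR] S. Ombrosi, C. Pérez, J. Recchi, *Quantitative weighted mixed weak-type inequalities for classical operators*, arXiv:1408.4339.

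[OR] S. Ombrosi, I. P. Rivera-Ríos, *Endpoint mixed weak type extrapolation*, arXiv:2301.10648.

[PP] C. Pérez, G. Pradolini, *Sharp weighted endpoint estimates for commutators of singular integrals*, Michigan Math. J. 49 (2001).

[S] E. Sawyer, *A weighted weak type inequality for the maximal function*, Proc. Amer. Math. Soc. 93 (1985).
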